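# Dynamic Pricing under Fairness Concerns: The Range of Price Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyster, Madarász, and Michaillat (2021) prove that a one-period monopoly passes costs through incompletely when customers dislike high markups and underinfer costs from prices. We extend their theorem to a forward-looking monopoly and find the limits of the extension. For any fairness function and discount factor, the passthrough lies strictly between zero and one at every date, for every permanent shock and every degree of underinference, if and only if the demand elasticity $\epsilon$ is at most 2. For given discounting and underinference, there is an exact threshold $\bar\epsilon>2$. Up to it, all optimal paths converge, and prices are rigid after all cost decreases and small cost increases. Beyond it, strong fairness concerns make prices fluctuate forever. The published calibration has no optimal steady state; a nearby calibration has one and matches the same targets.

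## 1. Introduction

Firms pass cost changes into prices partially at first and more fully over time (Carlsson and Skans 2012; Burstein and Gopinath 2014). Eyster, Madarász, and Michaillat (2021), hereafter EMM, trace this pattern to fairness. Their customers read part of any price increase as a higher markup, which they resent. EMM's main theorem, their Proposition 1, shows that a one-period monopoly facing such customers has a passthrough strictly between zero and one.

The applications of the theory involve a different firm: one that lives forever and knows that today's price shapes tomorrow's beliefs. EMM study this firm through its first-order conditions. Its problem is not concave, however, so those conditions need not describe what it does. This paper studies the global optimum and reaches three conclusions.

First, the theorem extends up to a threshold $\bar\epsilon$ for the demand elasticity (Proposition 1). If $\epsilon\le\bar\epsilon$, then for every fairness function all optimal paths converge to EMM's steady state. After any cost decrease or small cost increase, the passthrough is strictly between zero and one at every date and tends to one. If $\epsilon>\bar\epsilon$, there are fairness functions for which no optimal price path converges. The threshold becomes infinite as the firm becomes myopic. With EMM's discount factor and degree of underinference, it lies between 2.045 and 2.051.

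Second, when $\epsilon\le2$, rigidity holds for shocks of any sign and size, with no further assumption (Proposition 2). The number 2 cannot be raised for any fairness function or any positive discount factor, if the result is to hold for all degrees of underinference.

Third, these limits matter in practice. At EMM's calibration, a firm earns 6% more by alternating between two prices than by charging the steady-state price (Proposition 4). A closed-form expression for the passthrough (Proposition 3) lets us repair the calibration.

## 2. Related Literature

The model, the static theorem, and the formula for the steady-state markup are due to EMM, who build on Rotemberg (2005). Ravn, Schmitt-Grohé, and Uribe (2010) obtain incomplete passthrough by a forward-looking firm from a different source, consumption habits.

Mathematically, the perceived cost acts as a reference price. The closest work is by Popescu and Wu (2007), who use supermodularity to show that reference prices converge monotonically; Light (2021) allows for random memory. We borrow that argument, which goes back to Topkis (1978), in two steps flagged below. It does not deliver our results, for two reasons. Our profit function need not be supermodular. And monotone beliefs do not prevent the price from overshooting its long-run level, which is what incomplete passthrough must exclude.

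Price cycles are known to arise when customers respond more to gains than to losses (Kopalle, Rao, and Assunção 1996; Hu, Chen, and Hu 2016). A similar force operates here even though the fairness function is concave, because demand is a convex function of fairness when $\epsilon>2$.

## 3. Monopoly Model

### 3.1. Assumptions

We use the firm problem in EMM's Appendix B.5. A monopoly has marginal cost $C>0$ and discount factor $\delta\in(0,1)$. Let $\epsilon>1$ and $\mu=\epsilon/(\epsilon-1)$. After seeing the price $P(t)$, customers perceive the cost to be

$$C^p(t)=C^p(t-1)^{\gamma}\,[P(t)/\mu]^{1-\gamma},$$

where $\gamma\in(0,1)$ is the degree of underinference. The perceived markup is $M^p(t)=P(t)/C^p(t)$.

**Definition 1.** A *fairness function* is a twice differentiable, strictly decreasing, concave function $F$ on $[0,M^h]$, with $F(M^h)=0$ and $M^h>\mu$.

These are EMM's assumptions. We write $\phi=-d\ln F/d\ln M^p$ and $\sigma=d\ln\phi/d\ln M^p$, both evaluated at $\mu$. The leading example is linear:

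$$F(M^p)=1-\theta\,(M^p-\mu),\qquad\theta>0.\tag{1}$$

Given $C^p(-1)>0$, the firm chooses positive prices to maximize

$$\sum_{t\ge0}\delta^t\,[P(t)-C]\,P(t)^{-\epsilon}F(M^p(t))^{\epsilon-1}.$$

As in EMM's proof of the static theorem, prices must keep $M^p(t)$ in the domain of $F$. We call the highest such price the *ceiling*; sales there are zero. Without the ceiling, a patient firm would give up one period of sales to raise its perceived cost without bound.

### 3.2. Steady State and Passthrough

**Definition 2.** A *steady state* exists if, from some initial belief, it is optimal to keep the price and the perceived cost constant.

Throughout, let

$$k=\frac{1-\delta}{1-\delta\gamma}\in(0,1).$$

**Lemma 1.** *Optimal paths exist from every initial belief. In any steady state the markup is*

$$\bar M=1+\frac{1}{(\epsilon-1)(1+k\gamma\phi)}\in(1,\mu).\tag{2}$$

*If there is no steady state, no optimal price path has a limit in $[0,\infty]$.*

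All proofs for this section are in Appendix A.

Suppose that the firm is in a steady state with cost $C_-$ and price $P_-$. At date 0 the cost changes, unexpectedly and permanently, to $C\ne C_-$. The passthrough at date $t$ is

$$\beta(t)=\frac{\ln[P(t)/P_-]}{\ln(C/C_-)}.$$

**Definition 3.** The price is *rigid* after a shock if a steady state exists and, on every optimal path, $0<\beta(t)<1$ for all $t\ge0$ and $\beta(t)\to1$.

### 3.3. Threshold Elasticity

The threshold comes from a problem that involves neither $F$ nor $C$. For $m>0$, let

$$J(m)=\sup_{u_t\le m}\;(1-\delta)\sum_{t\ge0}\delta^t\Big[1+ku_t+k(1-\gamma)\sum_{s<t}u_s\Big]_+\Big(1-\frac{u_t}{m}\Big)^m,$$

where $[\cdot]_+$ is the positive part. With $m=\epsilon-1$, this is the firm's problem under (1), rescaled, in the limit $\theta\to\infty$. The constant price corresponds to $u_t\equiv0$ and yields 1. Define

$$\bar\epsilon=1+\sup\{m>0:J(m)=1\}.$$

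**Lemma 2.** *We have $J(m)=1$ if and only if $m\le\bar\epsilon-1$. Moreover,*

$$\frac{1-\delta\gamma}{1-\gamma}\cdot\frac{\ln(1/\delta)}{1-\delta}\;\le\;\bar\epsilon-1\;\le\;\frac{1-\delta\gamma}{1-\gamma}\cdot\frac1\delta.\tag{3}$$

Hence $\bar\epsilon$ always exceeds 2. It tends to 2 as $\delta\to1$, and to infinity as $\delta\to0$ or $\gamma\to1$. When $\delta=0.99$, the two bounds differ by about half a percent.

**Proposition 1.** *Fix $\delta$ and $\gamma$.*

*(a) Suppose that $\epsilon\le\bar\epsilon$. For every fairness function, a steady state exists, and every optimal path from every initial belief converges to it. The price is rigid after every cost decrease and after every sufficiently small cost increase.*

*(b) Suppose that $\epsilon>\bar\epsilon$. With the fairness function (1) and $\theta$ large enough, there is no steady state, so no optimal price path converges.*

When $\epsilon>2$, convexity gives the firm a reason to make fairness fluctuate. But the firm then sells most when its margin is lowest, and it must sacrifice sales before it can profit from a higher perceived cost. Up to $\bar\epsilon$, these losses outweigh the gain.

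### 3.4. Shocks of Any Size

Large cost increases pose a separate difficulty. Customers then regard any profitable price as very unfair, so the firm has few sales to lose. It may overshoot its long-run price in order to move beliefs quickly. The next result determines when this can be ruled out.

**Proposition 2.** *Fix any fairness function and any $\delta\in(0,1)$.*

*(a) If $\epsilon\le2$, the price is rigid after every cost shock, for every $\gamma\in(0,1)$.*

*(b) If $\epsilon>2$, then for every sufficiently small $\gamma$, either there is no steady state, or some cost increase gives $\beta(0)>1$ on every optimal path.*

By (3), $\bar\epsilon$ is bounded away from 2 uniformly in $\gamma$. Part (b) therefore shows that the restriction to small increases in Proposition 1(a) cannot be dropped.

### 3.5. Passthrough of Small Shocks

For small shocks we can compute the whole path. The result also reaches beyond $\bar\epsilon$ when the fairness function is linear.

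**Proposition 3.** *Suppose either that $\epsilon\le\bar\epsilon$, or that $F$ is given by (1) and*

$$\theta\epsilon\ln\Big(1+\frac{\epsilon-1}{\theta\epsilon}\Big)<\bar\epsilon-1.\tag{4}$$

*Then a steady state exists, the constant price is the only optimal path from it, and the price is rigid after all sufficiently small shocks. Furthermore,*

$$R=\frac{(\bar M-1)^2}{\bar M}\,(\epsilon-1)\gamma^2\phi\left[\sigma-\frac{\delta(1-\gamma)^2}{(1-\delta\gamma)^2}(\epsilon-1)\phi\right]$$

*is positive, and as the shock tends to zero,*

$$\beta(t)\to1-\frac{\lambda-\gamma}{1-\gamma}\,\lambda^t,$$

*where $\lambda$ is the unique root in $(\gamma,1)$ of*

$$(\lambda-\gamma)(1-\delta\gamma\lambda)=R\,(1-\lambda)(1-\delta\lambda).\tag{5}$$

**Comparison with the Static Model.** Setting $\delta=0$ in these formulas gives $\beta(0)=1/(1+R)$, with

$$R=\frac{\gamma^2\phi\sigma}{(1+\gamma\phi)[\epsilon+(\epsilon-1)\gamma\phi]}.$$

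This is EMM's static passthrough at the perceived markup $\mu$. In the static model, $R>0$ requires only $\sigma>0$. For a forward-looking firm, $\sigma$ must exceed a positive amount that grows with $\epsilon$.

## 4. New Keynesian Model

In the zero-inflation steady state of EMM's New Keynesian model with linear production, which is the case they calibrate, each firm solves exactly the problem of Section 3. Our results therefore tell whether that steady state is an equilibrium. The proofs are in Appendix B.

### 4.1. Calibration

EMM set $\delta=0.99$, $\gamma=0.8$, $\epsilon=2.23$, and $\theta=9$. Their targets are a markup of 1.5 and passthroughs of 0.4 on impact and 0.7 after eight quarters.

**Proposition 4.** *At EMM's calibration there is no steady state. A two-period cycle raises discounted profits by more than 6% over the constant price $\bar MC$. Any sufficiently small change in the current price, up or down, also raises them.*

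The last statement shows that the failure does not depend on prices near the ceiling. At these values $R<0$, so (5) has no root in $(\gamma,1)$, and we do not recover the simulated passthrough that EMM report. Their targets can nevertheless be met.

**Corollary 1.** *With $\delta=0.99$, $\gamma=0.8$, $\epsilon=2.06$, and $\theta=12$, a steady state exists and $\bar M\approx1.497$. The price is rigid after small shocks, with limiting passthroughs $\beta(0)\approx0.405$ and $\beta(8)\approx0.697$.*

### 4.2. Inflation in the Long Run

EMM's long-run Phillips curve (their Proposition 3) collects stationary solutions of the first-order conditions at different inflation rates. Up to the threshold, these solutions are global optima for the firms.

**Corollary 2.** *Suppose that $\epsilon\le\bar\epsilon$. At every point of EMM's long-run Phillips curve where the perceived markup is below $M^h$, the steady-state price path maximizes each firm's discounted profits. This holds with constant or diminishing returns to labor.*

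## 5. Conclusion

Fairness concerns and underinference make a forward-looking firm's price rigid when demand is not too elastic. The sharp condition is $\epsilon\le2$ for rigidity after all shocks and for all degrees of underinference. It is $\epsilon\le\bar\epsilon$ for a globally stable steady state and rigidity after small shocks, for all fairness functions.

Two questions remain open. For given parameters with $2<\epsilon\le\bar\epsilon$, we have not determined which large cost increases leave the price rigid. Nor have we treated recurrent or anticipated shocks.

## Appendix A. Derivations for the Monopoly Model

We prove Proposition 3 before Propositions 1 and 2, which use it.

### A.1. Properties of the Profit Function

Let $n=\epsilon-1$, $b=n\gamma\phi$, and $a=kb$. Define $\bar M$ by (2), so that $\bar M-1=1/(n+a)$. Set

$$p_t=\ln\frac{P(t)}{\bar MC},\qquad x_t=\ln\frac{\mu\,C^p(t-1)}{\bar MC},\qquad z_t=p_t-x_t.$$

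Then $M^p(t)=\mu e^{\gamma z_t}$ and

$$x_{t+1}=\gamma x_t+(1-\gamma)p_t=x_t+(1-\gamma)z_t=p_t-\gamma z_t.$$

The ceiling is $z_t\le z^h\equiv\ln(M^h/\mu)/\gamma$. Up to a positive constant, the period profit is $\pi_t=h(p_t)G(z_t)$, where

$$h(p)=\frac{\bar Me^p-1}{\bar M-1}e^{-\epsilon p},\qquad G=f^n,\qquad f(z)=\frac{F(\mu e^{\gamma z})}{F(\mu)}.$$

We write $U(x_t,x_{t+1})$ for $\pi_t$ as a function of consecutive states, and $V(x_0)$ for the supremum of $(1-\delta)\sum\delta^t\pi_t$. A shock to a steady state with markup $\bar M$ gives $x_0=-\ln(C/C_-)$, so

$$\beta(t)=1-p_t/x_0.$$

Let $p^\ell=-\ln\bar M<0$ and $p^*=\ln(\mu/\bar M)>0$. Differentiation gives the following facts.

- **(P1)** We have $h(0)=1$ and $h'(0)=a$. The function $h$ has the sign of $p-p^\ell$, is strictly increasing and strictly concave up to $p^*$, and then decreases to zero. It therefore lies below its tangent at any point up to $p^*$. In particular, $h(p)<1+ap$ for $p\ne0$.
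- **(P2)** For $p>p^\ell$, the ratio $h'/h=1/(\bar Me^p-1)-n$ is strictly decreasing and exceeds $-n$. With (P1), this gives $h(x+c)\le(1+ac)h(x)$ for $x,c\ge0$.
- **(P3)** We have $G(0)=1$ and $G'(0)=-b$. The function $f$ is bounded and strictly decreasing. Since $F$ is concave, $e^{-\gamma z}|f'(z)|$ is positive and nondecreasing, so $f''<0$.

Finally, raising $p_t$ by one unit with other prices fixed raises $x_{t+1+j}$ by $(1-\gamma)\gamma^j$. The discounted sum of these effects is

$$\delta(1-\gamma)\sum_{j\ge0}(\delta\gamma)^j=1-k.\tag{6}$$

### A.2. Proof of Lemma 1

**Removing Losses.** Take a feasible path from $x$, and let $x'\ge x$. From $x'$, charge the same price when $h(p_t)\ge0$, and the ceiling otherwise. By induction the new states and prices are at least the old ones, the new path is feasible, and its profits are at least $\max(\pi_t,0)$. Thus $V$ is nondecreasing, and no optimal path ever makes a loss.

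**Existence.** We may therefore restrict the price to $[\min(p^\ell,x+z^h),\,x+z^h]$. This correspondence is continuous and compact-valued, and profit is bounded and continuous on its graph. By Stokey and Lucas (1989, Theorems 4.2–4.6), $V$ is bounded and continuous and satisfies

$$V(x)=\max_y\;\{(1-\delta)U(x,y)+\delta V(y)\}.$$

The maximizers form a nonempty, compact-valued, upper hemicontinuous correspondence, and a path is optimal exactly when each of its steps is a maximizer.

Holding $z=0$ shows that $V\ge h$. Charging the ceiling until $x\ge0$ and then holding $z=0$ shows that $V>0$.

**Steady State.** Suppose that $z=0$ is optimal at $x$. Then $h(x)=V(x)>0$. Choosing $z$ once and zero afterward yields $(1-\delta)h(x+z)G(z)+\delta h(x+(1-\gamma)z)$. The derivative at $z=0$ must vanish, so $h'(x)/h(x)=kb=a$. By (P2),

$$z=0\text{ can be optimal only at }x=0.\tag{7}$$

This proves (2).

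**Limits.** If $p_t$ has a limit on an optimal path, $x_t$ has the same limit. At a finite limit, $z=0$ is optimal by upper hemicontinuity, so the limit is a steady state. If the limit were $-\infty$, profits would eventually be nonpositive, contradicting $V>0$. If it were $+\infty$, profits and hence $V(x_t)$ would tend to zero, although $V$ is positive and nondecreasing. ∎

### A.3. Proof of Lemma 2

**Upper Bound.** The choice $u_0=m$, with $u_t=0$ afterward, gives $J(m)\ge\delta[1+k(1-\gamma)m]$. This exceeds 1 when $m>(1-\delta\gamma)/[\delta(1-\gamma)]=1/(1-k)$.

**Lower Bound.** Let $L=\ln(1/\delta)$ and $m=L/[k(1-\gamma)]$. This is the lower bound in (3), and $m>1$. We claim that

$$(1-\delta)e^{ku}(1-u/m)^m\le1-\delta e^{k(1-\gamma)u}\qquad\text{for }u\le m.\tag{8}$$

Both sides vanish at $u=m$. Otherwise let $s=1-u/m>0$. The right side is $1-e^{-Ls}$, and the logarithm of the ratio of the right side to the left side is

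$$km(s-1)+\ln\int_0^Le^{-s\tau}d\tau-(m-1)\ln s-\ln(1-\delta).$$

This function of $s$ is convex, since an integral of exponentials is log-convex. At $s=1$ it vanishes, and so does its derivative, $km+\delta L/(1-\delta)-m$. This proves (8).

Let $D_t=\delta^t\exp[k(1-\gamma)\sum_{s<t}u_s]$. By (8) and the inequality $[1+v]_+\le e^v$, the date-$t$ contribution to $J(m)$ is at most $D_t-D_{t+1}$. Hence $J(m)\le D_0=1$.

**Threshold.** The quantity $(1-u/m)^m$ is nondecreasing in $m$, and so is $J$. Let $\bar m=\bar\epsilon-1$. Then $J(m)=1$ for $m<\bar m$ and $J(m)>1$ for $m>\bar m$. Given a sequence feasible for $\bar m$, multiply it by $m/\bar m$ and let $m\uparrow\bar m$. Fatou's lemma gives $J(\bar m)=1$. ∎

### A.4. Proof of Proposition 3

From now on, $m=\bar\epsilon-1$. By Lemma 2,

$$m>1,\qquad(1-k)m\le1.\tag{9}$$

**Comparison Problem.** Let $H(p)=[1+ap]_+$ and $\bar G(z)=(1-bz/m)^m$. Let $\Omega(x)$ be the supremum of $(1-\delta)\sum\delta^tH(p_t)\bar G(z_t)$ over paths from $x$ with $z_t\le m/b$. The substitution $u_t=bz_t$ shows that $\Omega(0)=J(m)=1$. The function $\Omega$ is nondecreasing, is at least $H$, and satisfies

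$$\Omega(x)\ge(1-\delta)H(x+z)\bar G(z)+\delta\,\Omega(x+(1-\gamma)z).\tag{10}$$

Iterating (10) from zero with $z=m/b$ shows that $\Omega$ is finite everywhere.

Either hypothesis of the proposition implies

$$z^h<m/b,\qquad G(z)<\bar G(z)\ \text{ for }0\ne z\le z^h,\qquad G''(0)<\bar G''(0)=(1-1/m)b^2.\tag{11}$$

First suppose that $n\le m$. Strict concavity gives $f(z)<1-bz/n$ for $z\ne0$. Hence $z^h<n/b$ and $G(z)<(1-bz/n)^n\le\bar G(z)$. Also $G''(0)=(1-1/n)b^2+nf''(0)<\bar G''(0)$.

Now suppose that $F$ is linear and (4) holds. Then $\phi=\theta\mu$ and $f(z)=1-\phi(e^{\gamma z}-1)$, and (4) says that $bz^h<m$. Consider

$$\frac{G}{|G'|}-\frac{\bar G}{|\bar G'|}=\frac{(1+\phi)e^{-\gamma z}-\phi}{b}-\Big(\frac1b-\frac zm\Big).$$

The right side is strictly convex, zero at 0, and negative at $z^h$. So it is positive for $z<0$, negative on $(0,z^h]$, and has a negative derivative at 0. The derivative of $\ln(G/\bar G)$ is this expression times the positive function $|G'\bar G'|/(G\bar G)$, and (11) follows.

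**Steady State.** By (P1) and (11), $\pi_t\le H(p_t)\bar G(z_t)$ on every feasible path. Thus $V\le\Omega$ and $V(0)=1$. On a nonconstant path from zero, the first nonzero $z_t$ equals $p_t$, and $h(z_t)G(z_t)<H(z_t)\bar G(z_t)$. So the constant path is the only optimal one.

**A Quadratic Bound.** Apply (10) at state zero with $z=x/(1-\gamma)$. Since $(1-\delta)(b-a)=\delta(1-\gamma)a$, we get $\Omega(x)\le1+ax+O(x^2)$. Also $V(x)\ge h(x)=1+ax+O(x^2)$. Along any optimal path from a small $x_0$, therefore,

$$(1-\delta)\sum_t\delta^t\big[H(p_t)\bar G(z_t)-\pi_t\big]\le\Omega(x_0)-V(x_0)=O(x_0^2).\tag{12}$$

Each bracket is nonnegative. By (11), it is at least a fixed positive multiple of $z_t^2$ when $(p_t,z_t)$ is near zero.

Take any sequence of optimal paths $(x^j_t)$ with $0\ne x^j_0\to0$. Upper hemicontinuity and uniqueness at zero give $x^j_t\to0$ for each $t$. By (12), $\limsup_j\sum_{t\le T}\delta^t(z^j_t/x^j_0)^2$ is bounded independently of $T$. Along a subsequence, then, $x^j_t/x^j_0\to\xi_t$ for every $t$, with

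$$\xi_0=1,\qquad\sum_t\delta^t(\xi_{t+1}-\xi_t)^2<\infty.\tag{13}$$

**Linearization.** For each $t$ and large $j$, the ceiling is slack at dates $t$ and $t+1$. Varying $x_{t+1}$ alone gives

$$(h'G+hG')_t=\delta\,(\gamma h'G+hG')_{t+1}.$$

This equation holds at the origin, and both sides are differentiable there. So $(\xi_t)$ solves its linearization.

Write $h''(0)=a^2-A$ and $G''(0)=b^2-B$, where $A=\bar M/(\bar M-1)^2$ and $B=n\gamma^2\phi\sigma$. If $x_t=(1-\gamma)\lambda^t$, then $p_t=(\lambda-\gamma)\lambda^t$ and $z_t=-(1-\lambda)\lambda^t$. The characteristic equation is thus

$$-A(\lambda-\gamma)(1-\delta\gamma\lambda)+B(1-\lambda)(1-\delta\lambda)+\big[a(1-\delta\gamma\lambda)-b(1-\delta\lambda)\big]\big[a(\lambda-\gamma)+b(1-\lambda)\big]=0.$$

Since $\delta(1-k\gamma)=1-k$, the two brackets equal $-b(1-k)(1-\lambda)$ and $b(1-k)(1-\delta\lambda)/\delta$. The equation is therefore (5), with $R=[B-b^2(1-k)^2/\delta]/A$, which is the value in the proposition.

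By (11), (9), and $1-k<\delta$,

$$B>b^2/m\ge(1-k)b^2>(1-k)^2b^2/\delta.$$

So $R>0$. Comparing the two sides of (5) at $\gamma$ and at 1 gives a root $\lambda\in(\gamma,1)$. The product of the roots is $1/\delta$, so the other root exceeds $1/\delta$, and (13) excludes it. Hence $\xi_t=\lambda^t$.

**Passthrough.** The sequence of paths was arbitrary. So as $x_0\to0$, uniformly over optimal choices,

$$\frac{x_1}{x_0}\to\lambda,\qquad\frac{p_0}{x_0}\to\frac{\lambda-\gamma}{1-\gamma}\in(0,1).$$

In a punctured neighborhood of zero, every optimal step therefore has $0<x_{t+1}/x_t<(1+\lambda)/2$ and $0<p_t/x_t<1$. Paths that start there stay there, converge to zero, and satisfy $0<p_t/x_0<1$. The limit of $\beta(t)=1-p_t/x_0$ follows. ∎

### A.5. Proof of Proposition 1

For part (a), assume that $n\le m$. Proposition 3 gives the steady state and covers small shocks. Steps 1–4 treat cost decreases, for which $x_0>0$. Step 5 proves convergence from $x_0<0$.

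**Step 1: Optimal Paths Do Not Leave $[0,\infty)$.** This step is a supermodularity argument. Suppose that $y<0$ is optimal at $x>0$. The associated price makes no loss, so it is at least $p^\ell$. On the rectangle $[0,x]\times[y,0]$ we then have $p^\ell\le p\le0$ and $z\le0$. There $0\le h\le1$, $h'\ge a$, $h''<0$, and $|G'|/G\le b$. By (P3) and (9),

$$G''\le(1-1/m)\,G'^2/G\le kb\,|G'|=a|G'|.$$

Consequently,

$$(1-\gamma)^2U_{12}=-\gamma h''G+(1+\gamma)h'|G'|-hG''>0.$$

Hence $U(x,y)-U(x,0)<U(0,y)-U(0,0)$. At state zero, moving to 0 is at least as good as moving to $y$. At state $x$ it is therefore strictly better, a contradiction.

**Step 2: A Restricted Problem Has Positive Prices.** For $x_0\ge0$, let $W(x_0)$ be the maximum of $(1-\delta)\sum\delta^t\pi_t$ over paths with $x_0\ge x_1\ge\dots\ge0$. The maximum exists by compactness. We have $W\le V$. Holding $z=0$ gives $W\ge h$, and holding $p=0$ gives $W\ge1$.

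We claim that on a restricted optimal path from $x_0>0$, every $p_t$ is positive. The path has $h(p_t)\ge0$, since otherwise replacing each $p_t$ by $\max(p_t,p^\ell)$ would be feasible and better. The states converge to a nonnegative limit, and the prices converge to the same limit. So if the claim fails, the prices attain a nonpositive minimum. Let $t$ be the first date at which they do. The state $x_t$ is an average of $x_0$ and earlier prices, so $z_t<0$.

Raising $p_t$ slightly, with other prices fixed, is feasible in the restricted problem. Writing $w_s=h(p_s)|G'(z_s)|$, optimality requires

$$h'(p_t)G(z_t)+\delta(1-\gamma)\sum_{j\ge0}(\delta\gamma)^jw_{t+1+j}\le w_t.\tag{14}$$

The left side is positive, so $h(p_t)>0$. Let $d=-\gamma z_t>0$ and $\omega=e^df(z_t)>1$. By (P3), $|G'(z_t)|/G(z_t)\le b/\omega$. By (P2), $h'(p_t)/h(p_t)\ge kb$. The first term in (14) is therefore at least $k\omega w_t$.

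For $s>t$, let $\Delta=p_s-p_t$. Since $p_s\le x_s\le x_{t+1}=p_t+d$, we have $0\le\Delta\le d$ and

$$z_s-z_t=\Delta+x_t-x_s\ge\Delta+(1-\gamma)d/\gamma\ge\Delta/\gamma.$$

Thus $|f'(z_s)|\ge e^\Delta|f'(z_t)|$ by (P3), $h(p_s)\ge e^{-n\Delta}h(p_t)$ by (P2), and $1\le f(z_s)\le f(z_t)$. It follows that

$$\frac{w_s}{w_t}\ge\left[\frac{e^\Delta f(z_t)}{f(z_s)}\right]^{1-n}\ge\omega^{1-m},$$

because the bracket lies in $[1,\omega]$ and $m\ge\max(n,1)$. By (6) and (14), $k\omega+(1-k)\omega^{1-m}\le1$. But the strict arithmetic-geometric mean inequality and (9) give

$$k\omega+(1-k)\omega^{1-m}>\omega^{1-(1-k)m}\ge1.$$

This contradiction proves the claim.

**Step 3: A Bound on the Gain from Higher Beliefs.** We show that

$$W(x+c)\le\Omega(c)\,W(x)\qquad\text{for }x,c\ge0.\tag{15}$$

Let $S$ be the supremum of $W(x+c)-\Omega(c)W(x)$, which is finite. It suffices to prove that $S\le\delta S$.

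Take a restricted optimal choice $(p,z)$ at $x+c$, with profit $\pi$ and next state $y$. By Step 2, $p\ge0$. At $x$, choose $p'=\max(p-c,0)$. This choice is feasible in the restricted problem; let $z'$, $\pi'$, and $y'$ be the associated values. The new gap $c'=y-y'$ lies in $[0,c]$. Using $W(y)\le S+\Omega(c')W(y')$ and $W(y')\ge1$, we get

$$W(x+c)-\Omega(c)W(x)\le\delta S+(1-\delta)[\pi-\Omega(c)\pi']-\delta[\Omega(c)-\Omega(c')].$$

We must show that the last two terms sum to at most zero.

If $p\ge c$, then $z'=z$ and $c'=c$. By (P2), $\pi\le(1+ac)\pi'\le\Omega(c)\pi'$, as required.

If $p<c$, let $\zeta=p-c<0$. Then $p'=0$, $z=z'+\zeta$, and $c'=c+(1-\gamma)\zeta$. By (10),

$$\delta[\Omega(c)-\Omega(c')]\ge(1-\delta)\big[H(p)\bar G(\zeta)-\Omega(c)\big].$$

Since $\pi\le H(p)G(z)$ and $\pi'=G(z')$, it is enough to prove

$$H(p)\big[G(z)-\bar G(\zeta)\big]\le\Omega(c)\big[G(z')-1\big].\tag{16}$$

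Let $u=-b\zeta/m>0$, and write $G(z')=(1+r)^m$ with $r\ge0$. The function $G^{1/m}=f^{n/m}$ is concave and decreasing, with slope $-b/m$ at zero. Hence $G(z)\le(1+r+u)^m$, and

$$G(z)-\bar G(\zeta)\le(1+r+u)^m-(1+u)^m\le(1+u)^{m-1}\big[(1+r)^m-1\big].$$

The second inequality follows by differentiating in $r$ and using $1+r+u\le(1+r)(1+u)$.

Next, hold the price at $p$ forever in the comparison problem, starting from $c$. Then $z_t=\gamma^t\zeta$, so

$$\frac{\Omega(c)}{H(p)}\ge(1-\delta)\sum_t\delta^t(1+\gamma^tu)^m\ge(1+ku)^m\ge(1+u)^{km}\ge(1+u)^{m-1}.$$

Here we used Jensen's inequality with $(1-\delta)\sum(\delta\gamma)^t=k$, then Bernoulli's inequality, then (9). The last two displays give (16), and hence (15).

**Step 4: The Restriction Does Not Bind.** Let $x\ge0$ and $0<z\le z^h$. By (P2), $W\ge h$, (11), (15), and (10),

$$(1-\delta)h(x+z)G(z)+\delta W(x+(1-\gamma)z)<W(x)\big[(1-\delta)H(z)\bar G(z)+\delta\,\Omega((1-\gamma)z)\big]\le W(x).$$

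An unrestricted optimal path from $x_0>0$ stays in $[0,\infty)$ by Step 1. Each of its steps thus satisfies $(1-\delta)\pi_t+\delta W(x_{t+1})\le W(x_t)$, strictly if $z_t>0$. Summing gives $V(x_0)\le W(x_0)$, strictly if some $z_t>0$. As $W\le V$, the path has no positive $z_t$ and is optimal in the restricted problem.

By Step 2, all its prices, and hence all its states, are positive. By (7), $0<p_t<x_t\le x_0$. The states converge, and their limit is zero by (7) and upper hemicontinuity. So the price is rigid after every cost decrease.

**Step 5: Convergence from Below.** An optimal path that reaches $[0,\infty)$ converges to zero by the above. Otherwise let $\bar x=\limsup x_t\le0$. It is finite, since $x_t\to-\infty$ would contradict $V>0$. If $\bar x=0$, the path enters the neighborhood found in Section A.4 and converges.

Suppose that $\bar x<0$. Shift the path to dates at which $x_t\to\bar x$. By upper hemicontinuity and a diagonal argument, a subsequence of the shifted paths converges to an optimal path that starts at $\bar x$ and never exceeds $\bar x$. On this new path, let

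$$q_t=p_t-\bar x=(x_{t+1}-\bar x)+\gamma z_t.$$

Since $zG(z)\le z$, we have $q_tG(z_t)\le\gamma z_t$. The partial sums of $z_t$ are nonpositive. Summation by parts then gives $\sum_{t\le T}\delta^tq_tG(z_t)\le0$ for every $T$.

Let $h_+=\max(h(\bar x),0)\le1$. By (P1),

$$h(p_t)\le h_+(1+aq_t)+[h'(\bar x)-ah_+]\,q_t,$$

and the bracket is nonnegative. Multiply by $(1-\delta)\delta^tG(z_t)$ and sum. The pairs $(q_t,z_t)$ form a path from zero in the comparison problem, so $V(\bar x)\le h_+\Omega(0)=h_+$. Since $V>0$ and $V\ge h$, we get $V(\bar x)=h(\bar x)$. Then $z=0$ is optimal at $\bar x$, contradicting (7). This proves part (a).

**Part (b).** If $\epsilon>\bar\epsilon$, then $J(n)>1$. So there are $u_0,\dots,u_T$ whose contribution to $J(n)$ already exceeds 1. By continuity, we can take all $u_t<n$.

Use the fairness function (1) and let $\theta\to\infty$. Then $b\to\infty$, $\bar M\to1$, and $bz^h=n\phi\ln(1+1/\phi)\to n$. For fixed $u<n$ and $v$,

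$$G(u/b)\to(1-u/n)^n,\qquad h(v/b)\to1+kv.$$

From $x_0=0$, choose $z_t=u_t/b$ for $t\le T$ and the ceiling afterward. This path is feasible for large $\theta$. After removing its losses as in Section A.2, we obtain $\liminf_{\theta\to\infty}V(0)>1$. The constant path yields 1, so it is not optimal. Lemma 1 completes the proof. ∎

### A.6. Proof of Proposition 2

**Part (a).** As $\epsilon\le2<\bar\epsilon$, only cost increases remain. Let $x_0<0$. Since $n\le1$, $G$ is strictly concave.

Replace $h$ by the larger function $\hat h(p)=h(\min(p,p^*))$, which is continuously differentiable, concave, and nondecreasing. We have $\hat h(p)<1+ap$ for $p\ne0$, and $\hat h'/\hat h=a$ only at zero. The earlier arguments therefore carry over to this relaxed problem: optimal paths exist and make no losses, (7) holds, optimal paths cannot tend to $-\infty$, and the constant path is uniquely optimal from zero.

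We first apply the supermodularity argument. Let $y$ be optimal at $x$ and $y'$ at $x'>x$, and suppose that $y>y'$. On the rectangle $[x,x']\times[y',y]$ we have $z\le z^h$. We also have $p\ge p^\ell$, because the choice $(x',y')$ has positive sales and makes no loss. The derivative of profit in the next state is proportional to $\hat h'(p)G(z)-\hat h(p)|G'(z)|$. For next states in $(y',y)$, it is strictly increasing in the current state. This contradicts the optimality of the two choices. Hence $y\le y'$.

Comparing with state zero gives $x_1\le0$, and (7) gives $x_1\ne x_0$. If $x_1<x_0$, the path would decrease forever, to a negative limit or to $-\infty$. Both are impossible. So every optimal step from a negative state satisfies $x_t<x_{t+1}\le0$, and both $x_t$ and $p_t$ tend to zero.

Suppose that some price is nonnegative. Then the prices attain a maximum, first at some date $t$, where $p_t\ge0$ and $z_t>0$. For $s>t$,

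$$0\le z_s\le p_t-x_{t+1}=\gamma z_t<z^h.$$

So lowering $p_t$ by a small $\eta$, with other prices fixed, is feasible. Let $w=\hat h(p_t)|G'(\gamma z_t)|\ge b$. Since $G$ is concave and $\hat h'(p_t)\le a$, current profit rises by at least $[w-aG(z_t)]\eta+o(\eta)$. By (6), discounted later profits fall by at most $(1-k)w\eta+o(\eta)$. The net gain is positive, since $kw\ge a>aG(z_t)$. This contradicts optimality.

Every relaxed optimal path thus has $x_0\le x_t<p_t<0$. On such a path $\hat h=h$, so the relaxed and original problems have the same value at $x_0$. Every optimal path of the original problem is then optimal in the relaxed one, and the price is rigid.

**Part (b).** Let $n>1$, and hold $F$ and $\delta$ fixed as $\gamma\to0$. We need only consider values of $\gamma$ for which a steady state exists, so that $V(0)=1$. Let $\ell=\ln(M^h/\mu)$, so that $z^h=\ell/\gamma$. Choose the shock

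$$x_0=1-(1-\gamma)z^h=1+\ell-z^h,$$

which is a cost increase when $\gamma$ is small.

Charging the ceiling leads to $x_1=1$. Charging $p=0$ afterward shows that

$$V(x_0)\ge\delta[(1-\delta)G(-1)+\delta]=\delta+\delta(1-\delta)n\phi\gamma+o(\gamma).$$

Any price $p_0\le0$ instead leads to $x_1<0$, where $V\le1$. Its current profit is nonpositive unless $p_0>p^\ell>-\ln\mu$. In that case $h(p_0)\le1$ and $z_0\ge z^h-K$, where $K=1+\ell+\ln\mu$. So

$$\pi_0\le\big[F(M^he^{-\gamma K})/F(\mu)\big]^n=O(\gamma^n).$$

Such a price yields at most $\delta+O(\gamma^n)$. Since $n>1$, it is not optimal for small $\gamma$. Hence $p_0>0$ on every optimal path, and $\beta(0)>1$. ∎

## Appendix B. Derivations for the New Keynesian Model

**Proof of Proposition 4.** At EMM's calibration, $b=16.056$, $a\approx0.7719$, $\phi\approx16.317$, $\bar M\approx1.4995$, and $\gamma z^h\approx0.05948$.

From $x_0=0$, alternate between $z=z^h$ and $z=-z^h$. The state returns to zero every two periods. Profit is zero at even dates. At odd dates it is

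$$h(-\gamma z^h)\Big(1+\frac{\phi}{1+\phi}\Big)^{1.23}\approx0.9439\times2.2626\approx2.136.$$

The normalized payoff is $\delta/(1+\delta)$ times this amount, or about 1.062. The constant path yields 1, so there is no steady state by (7).

Next, vary $p_0$ and keep all later prices at zero. Then $z_t=-(1-\gamma)\gamma^{t-1}p_0$ for $t\ge1$. At $p_0=0$, the first derivative of $\sum\delta^t\pi_t$ is $a-b+(1-k)b=0$. The second derivative is

$$h''(0)-2ab+G''(0)\Big[1+\frac{\delta(1-\gamma)^2}{1-\delta\gamma^2}\Big]\approx-5.41-24.79+39.18>0.$$

So $p_0=0$ is a strict local minimum. ∎

**Proof of Corollary 1.** The left side of (4) is about 1.0379, and the lower bound in (3) is about 1.0452. So Proposition 3 applies. With $\phi\approx23.321$ and $\sigma=1+\phi$, we find $\bar M\approx1.4973$, $R\approx4.428$, and $\lambda\approx0.91896$. These values give the stated passthroughs. ∎

**Proof of Corollary 2.** At inflation rate $\bar\pi$, the perceived markup in EMM's steady state is $\overline{M^p}=\mu e^{\gamma\bar\pi/(1-\gamma)}$. The actual markup is (2), with $\phi$ evaluated at $\overline{M^p}$. Let $C(t)$ be the steady-state nominal marginal cost, and set

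$$p_t=\ln\frac{P_j(t)}{\bar MC(t)},\qquad x_t=\ln\frac{\mu\,C_j^p(t-1)}{\bar MC(t)}+\frac{\bar\pi}{1-\gamma}.$$

Then $x_0=0$, $x_{t+1}=\gamma x_t+(1-\gamma)p_t$, and $M_j^p(t)=\overline{M^p}e^{\gamma z_t}$. With constant returns, real profit is proportional to $h(p_t)G(z_t)$, where now $f(z)=F(\overline{M^p}e^{\gamma z})/F(\overline{M^p})$. Properties (P1)–(P3) still hold, so Section A.4 shows that $p_t\equiv0$ is optimal.

With diminishing returns, total cost is convex in output and lies above its tangent at steady-state output. Replacing it by the tangent weakly raises profit on every path and leaves profit unchanged on the steady-state path. That path therefore remains optimal. ∎
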